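\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title{Completeness of polynomial extended Q-systems:\\ simply-laced case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekhammar, Shu and Volin conjectured that the polynomial solutions of the extended Q-system, counted with multiplicity, are exactly as many as the states of the corresponding spin chain. We study this conjecture for rational chains with arbitrary fundamental nodes and any simply-laced Lie algebra. We prove it whenever the Hilbert space is an irreducible Yangian module, in particular for all homogeneous chains. The twist may be any regular one or zero, and singular solutions are included.

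For reducible chains with regular twist, we show that the conjecture remains true for the $A_r$ series and is false for every algebra of type $D$ or $E$. The obstruction is a differential relation which comes from the contact form on the adjoint variety.
\end{abstract}

\section{Introduction}

Bethe Ansatz trades the diagonalisation of transfer matrices for a system of algebraic equations. Before relying on such a system, one wants to know that it has neither too many nor too few solutions. The nested Bethe equations do not pass this test, because their roots can collide or form exact strings at which the equations read $0/0$. Q-systems are meant to repair this defect. In this paper we determine how far they succeed.

\subsection{Concept of completeness}

Consider an $\fsl_2$ chain of $L$ spins $\frac12$ with inhomogeneities $\theta_\ell$ and twist $t\ne1$, and write $f^\pm=f(u\pm1)$. Its Q-system is the equation
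\[
t\,y^-\tilde y^+-y^+\tilde y^-=(t-1)\prod_{\ell=1}^L(u-\theta_\ell)
\]
for monic polynomials $y,\tilde y$ of degrees $M$ and $L-M$. These are $L$ equations for $L$ coefficients. The weighted B\'ezout theorem gives $\binom LM$ solutions counted with multiplicity, whatever the $\theta_\ell$ are. This is the dimension of the weight subspace, and it is in this sense that we speak of completeness.

For a simply-laced Lie algebra $\g$, Ekhammar, Shu and Volin \cite{ESV} replaced the pair $(y,\tilde y)$ by the extended Q-system, which has one Q-vector in each fundamental representation. Their universality theorems \cite[Theorems 3.1, 3.2]{ESV} say that generic highest components extend to such a system, uniquely up to symmetry. These theorems do not say when the extension is polynomial. The completeness conjecture of \cite[\S4.3]{ESV} predicts that the number of polynomial extensions, with multiplicity, equals the number of states, at least when the nodes of the chain are fundamental. An essential part of the prediction is that no general position is required.

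\subsection{State of the art for $\fsl_{r+1}$ chains}

For nodes in the vector representation, the Q-system reduces to one Wronskian equation. Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} proved completeness in this case and identified the algebra of Q-functions with the Bethe algebra. Chernyak, Leurent and Volin \cite{CLV} treated superalgebras. For other Kirillov--Reshetikhin nodes, results on cyclicity and simplicity of the spectrum at suitably generic inhomogeneities were obtained in \cite{KMR}.

\subsection{State of the art for other simply-laced algebras}

The algebraic structure of the relations is now well understood. Non-degenerate solutions of Bethe equations correspond to difference Miura opers \cite{MV,FKSZ}. The arrays of vectors satisfying the relations of the Q-system form the scheme of bands of Francone and Leclerc \cite{FL}. Its coordinate ring was identified in \cite{KLLPW} with a Grothendieck ring for shifted Yangians, and the extended QQ-relations conjectured in \cite{FH} were proved there.

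Less is known about counting. There is computer evidence for $D_r$ chains \cite{EV}, and Singh and Zeitlin \cite{SZ} construct solutions by deforming from the infinite twist limit. Completeness theorems for arbitrary $\g$ exist for the Gaudin model \cite{FFR,Ry}, but we are not aware of one for spin chains. The difficulty is that the extended Q-system is heavily overdetermined, so the B\'ezout argument is not available.

\subsection{Results and structure of the paper}

Let $W_a(\theta)$ be the fundamental modules of the Yangian of $\g$, and let
\[
V=W_{a_1}(\theta_1)\otimes\dots\otimes W_{a_L}(\theta_L).
\]
A twist is an element $H$ of the Cartan subalgebra. It is \emph{regular} if $e^{2\alpha(H)}\ne1$ for every root $\alpha$. Let $\cA(V,H,\mu)$ be the coordinate ring of the polynomial extended Q-systems of weight $\mu$ modulo the residual symmetry, as defined in Section~\ref{sec:def}. Its dimension is the number of solutions counted with multiplicity.

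\begin{theorem}\label{thm:main}
Let $\g$ be simply-laced and let $V$ be irreducible as a Yangian module.
\begin{enumerate}
\item[(i)] For every regular twist $H$, $\ \dim\cA(V,H,\mu)=\dim V_\mu$.
\item[(ii)] For dominant $\mu$, $\ \dim\cA(V,0,\mu)$ is the multiplicity of the $\g$-module $L(\mu)$ in $V$.
\end{enumerate}
\end{theorem}

The hypothesis holds if no difference $\theta_k-\theta_\ell$ is an integer between $2$ and the Coxeter number, for example if all $\theta_\ell$ coincide. The second theorem decides for which algebras it can be dropped.

\begin{theorem}\label{thm:red}
For regular $H$ and every chain, $\dim V_\mu\le\dim\cA(V,H,\mu)<\infty$.
\begin{enumerate}
\item[(i)] If $\g$ is of type $A_r$, equality holds for all fundamental nodes and all inhomogeneities.
\item[(ii)] If $\g$ is of type $D_r$ with $r\ge4$, $E_6$, $E_7$ or $E_8$, there is a chain with fundamental nodes such that $\dim\cA(V,H,0)>\dim V_0$ for every regular $H$.
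\end{enumerate}
\end{theorem}

These are results about the number of solutions. The companion faithfulness conjecture of \cite{ESV}, which identifies $\cA$ with the Bethe algebra, is not proved here.

Section~\ref{sec:Q} turns polynomiality into a local condition. Section~\ref{sec:B} expresses $\dim\cA$ as an intersection number with the closure of the graph of the Bethe equations. We degenerate this closure using a factorisation like that of zastava spaces \cite{FiMi}. Section~\ref{sec:count} proves Theorem~\ref{thm:main}. For (i) we pass to the infinite twist limit, familiar from the quantum cohomology of quiver varieties \cite{MO}, and recognise the $q$-character of $V$ by the method of Frenkel and Mukhin \cite{FM}. For (ii) we pass to a Gaudin limit and adapt the Casimir proof of the Weyl character formula \cite{Kac}. Section~\ref{sec:red} proves Theorem~\ref{thm:red}. The idea of looking for excess tangent vectors there was suggested by the non-reduced Schubert schemes of Besson, Hong and Yu \cite{BHY}.

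\section{Polynomial Q-systems}\label{sec:Q}

We denote by $I$ the set of Dynkin nodes, by $C$ the Cartan matrix, by $h$ the Coxeter number, by $\cW$ the Weyl group and by $\rho$ the Weyl vector. Roots have $(\alpha,\alpha)=2$, adjacency is written $a\sim b$, and $\omega_{a^*}=-w_0\omega_a$. The group $G$ is simply connected, $T\subset B$ are a maximal torus and a Borel subgroup, and $U_-$ is the opposite unipotent subgroup. The lowering generators are $f_a$, and $v_a$ is a highest vector of $L(\omega_a)$. We fix a bipartition of $I$ and put $\pi_a=0$ for even nodes and $\pi_a=1$ for odd ones.

A \emph{tuple} is a family $y=(y_a)_{a\in I}$ of monic polynomials in $u$. Its degree $M$ is identified with $\sum M_a\alpha_a$, and $|M|=\sum M_a$. The tuples of degree $M$ form an affine space $Y_M$. A \emph{root} of $y$ is a pair $(a,w)$ with $y_a(w)=0$, and $a$ is its \emph{colour}. We put
\[
J_a=\prod_{a_\ell=a}(u-\theta_\ell),\qquad
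(\partial y)_a=\frac{y_a^-y_a^+}{\prod_{b\sim a}y_b},\qquad
J[y]_a=\frac{J_a}{(\partial y)_a},
\]
and $\lambda=\sum_\ell\omega_{a_\ell}$, $\mu=\lambda-M$. Finally, $\zeta_a=e^{\alpha_a(H)}$, $t_a=\zeta_a^2$, $t^\beta=\prod t_a^{\beta_a}$ and $\tau=e^{2H}$.

\subsection{Definition and Miura form}\label{sec:def}

A \emph{polynomial Q-system} of weight $\mu$ over a commutative $\CC$-algebra $R$ consists of vectors $q_a\in L(\omega_a)\otimes R[u]$ whose highest components form a tuple $y$ of degree $M$. The vectors $Q_a=e^{u(\omega_a(H)-H)}q_a$ must satisfy two conditions.
\begin{enumerate}
\item[(F)] For each choice of sign, the vectors $Q_a$ ($a$ even) and $Q_b^\pm$ ($b$ odd) obey the Pl\"ucker relations of a complete flag.
\item[(Q)] $Q_a^-\wedge Q_a^+=\kappa_aJ_a\bigotimes_{b\sim a}Q_b$, where $\kappa_a=e^{u\alpha_a(H)}$.
\end{enumerate}
In (Q), the two copies of $L(2\omega_a-\alpha_a)$ are identified by $v_a\wedge f_av_a\mapsto\bigotimes v_b$. This is the ansatz of \cite[\S4.3]{ESV} without its scalar dressing factors. Making the $y_a$ monic fixes the torus symmetry.

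\paragraph{Miura form.} As in \cite{MV,FKSZ}, the relations can be written as one difference equation. Put
\begin{equation}\label{eq:Om}
x_a=\kappa_aJ[y]_a,\qquad
\Omega(u)=\prod_{a\text{ even}}e^{x_a(u+1)f_a}\prod_{a\text{ odd}}e^{x_a(u+2)f_a}.
\end{equation}

\begin{lemma}\label{lem:miura}
Conditions (F) and (Q) hold if and only if
\begin{equation}\label{eq:miura}
Q_a(u+\pi_a)=y_a(u+\pi_a)\,n(u)v_a,\qquad n(u+2)=n(u)\Omega(u),
\end{equation}
where $n=e^{-uH}\tilde n\,e^{uH}$ for some $\tilde n\in U_-\bigl(R((u^{-1}))\bigr)$.
\end{lemma}

\begin{proof}
The $y_a$ are invertible in $R((u^{-1}))$, so the flags in (F) lie in the big cell. Thus (F) means that there are unique $n,n'$ of the stated form such that the first equation in \eqref{eq:miura} holds and $Q_a(u+2-\pi_a)=y_a(u+2-\pi_a)n'v_a$. The element $n^{-1}n'$ fixes $v_b$ for all odd $b$, so it equals $\prod_{a\text{ even}}e^{c_af_a}$. For even $a$ we then have
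\[
Q_a(u)\wedge Q_a(u+2)=c_a\,y_a(u)y_a(u+2)\,n(v_a\wedge f_av_a),
\]
and (Q) is equivalent to $c_a=x_a(u+1)$. The element $n'^{-1}n(u+2)$ is treated in the same way. Each step can be reversed.
\end{proof}

By the lemma, finitely many shifts of the Q-vectors are given by universal polynomials in an initial value of $n$, the highest components and their inverses, once the dressing factors are restored. Hence every polynomial identity which holds for generic complex solutions of (F) and (Q) also holds over $R$. The fusion, projection and quantisation relations of \cite{ESV} are such identities, by the universality theorems. Imposing them changes nothing, even when $R$ has nilpotents.

\paragraph{The algebra of Q-functions.} With $\tilde\Omega=e^{uH}\Omega e^{-uH}$, which is rational in $u$, the difference equation reads
\begin{equation}\label{eq:tilde}
\tau^{-1}\tilde n(u+2)\tau=\tilde n(u)\tilde\Omega(u).
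\end{equation}
Write $\tilde n=\exp\sum_{\alpha>0}\phi_\alpha f_\alpha$. Then \eqref{eq:tilde} expresses $t^\alpha\phi_\alpha(u+2)-\phi_\alpha(u)$ through $y$ and the $\phi_\beta$ of smaller height.

For regular $H$ there is exactly one solution in Laurent series, and its coefficients are polynomials in those of $y$. The Q-systems therefore form a closed subscheme $X\subset Y_M$, defined by the vanishing of the negative powers of $u$ in $y_a(u+\pi_a)\tilde nv_a$.

For $H=0$, solvability requires the vanishing of certain coefficients of $u^{-1}$. A solution is then unique up to left multiplication by $U_-(R)$, and we fix it by requiring that the $\phi_\alpha$ have no constant term. So the Q-systems modulo $U_-$ again form a closed subscheme $X\subset Y_M$. For dominant $\mu$ this amounts to working modulo $G$, since the tuples of dominant weight form the one-point Bruhat cell of a population \cite{MV}.

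In both cases we set $\cA(V,H,\mu)=\CC[X]$. From now on $H$ is regular or zero.

\subsection{Polynomiality as a local condition}

Allow the $\kappa_a$ in \eqref{eq:Om} to be arbitrary entire functions, and put $n_K(u)=\Omega(u-2K)\cdots\Omega(u-2)$. We call $(y,\kappa)$ \emph{pole-free} if, for every $u_0$ and all large $K$, the vectors $y_a(u+\pi_a)n_K(u)v_a$ have no pole at $u_0$. The definition also applies over an Artin local $\CC$-algebra $A$.

The \emph{sheet} through $u_0$ is the set of \emph{vertices} $(a,w)$ with $w\in u_0+\pi_a+2\ZZ$. Put $z=u-u_0$. Multiplying the factors of \eqref{eq:Om} one at a time moves us along the sheet from left to right. The \emph{step} $(a,w)$ multiplies $n$ by $e^{x_a(w+z)f_a}$ and replaces $Q_a(w-1+z)$ by $Q_a(w+1+z)$. The vectors obtained satisfy (F) and (Q).

Only sheets containing roots of $y$ impose conditions. On each of them it suffices to consider a finite \emph{window} which contains all the roots with a margin on both sides. Indeed, the $x_a$ have no poles outside the window, and at its right end $n$ has no pole as soon as the vectors $nv_a$ have none.

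\begin{lemma}\label{lem:local}
Let $\kappa_a=e^{u\alpha_a(H)}$. A tuple $y$ over $A$ belongs to $X(A)$ if and only if it is pole-free.
\end{lemma}

\begin{proof}
If $y\in X(A)$, then $\tilde n$ is rational. So $n(u-2K)$ has no pole at $u_0$ for large $K$, and $n(u)=n(u-2K)n_K(u)$ shows that $y$ is pole-free.

Conversely, let $y$ be pole-free. At each $u_0$, consider the class of $e^{uH}n_Ke^{-uH}$ modulo left multiplication by $U_-(A[[z]])$. It is independent of large $K$, and it is trivial for all but finitely many $u_0$. Partial fractions and induction on height give a rational $U_-$-valued function $m(u)$ which represents all these classes. Then $m(u)\tilde\Omega(u)\tau^{-1}m(u+2)^{-1}$ has no poles, so it lies in $U_-(A[u])\tau^{-1}$. Each operator $\phi\mapsto t^\alpha\phi(u+2)-\phi(u)$ is surjective on $A[u]$. By another induction on height, we can multiply $m$ on the left by an element of $U_-(A[u])$ so that this expression becomes $\tau^{-1}$. The result solves \eqref{eq:tilde} and gives polynomial vectors.
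\end{proof}

\subsection{Finiteness}

Restore the length of the shift by writing $f^\pm=f(u\pm\hbar)$ and replacing $u+j$ by $u+j\hbar$ in \eqref{eq:tilde}, with the constants $\zeta_a$ unchanged. For regular twists the definition of $X$ makes sense for all $\hbar$, including $0$. We obtain an algebra over $\CC[S][\theta,\hbar]$, where $S$ is the variety of regular $\zeta$. It is graded, with $u$, $\theta_\ell$, $\hbar$ and the roots of $y$ in degree one.

At $\theta=\hbar=0$, the solution $\tilde n$ is obtained by the scaling $f_a\mapsto J[y]_af_a$ from the constant solution $n_0$ of
\[
\tau^{-1}n_0\tau=n_0\prod_{a\text{ even}}e^{\zeta_af_a}\prod_{a\text{ odd}}e^{\zeta_a^2f_a}.
\]
The component of $y_a\tilde nv_a$ of weight $\gamma=\omega_a-\sum k_b\alpha_b$ is then
\begin{equation}\label{eq:zero}
(n_0v_a)_\gamma\;y_a\prod_bJ[y]_b^{k_b}.
\end{equation}
By homogeneity, the same constants $(n_0v_a)_\gamma$ are the leading coefficients for all $\theta$ and $\hbar$.

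\begin{lemma}\label{lem:finite}
The extremal components of $n_0v_a$, those with $\gamma\in\cW\omega_a$, are non-zero. The family $X$ is finite over the space of parameters $(\zeta,\theta,\hbar)$, $\zeta\in S$.
\end{lemma}

\begin{proof}
Fix a $T$-invariant flag and let $w\in\cW$ be the position of $n_0B$ relative to it. The flag $\tau^{-1}n_0B$ has the same position. It is reached from $n_0B$ by a gallery which uses each simple reflection once. The move with $s_a$ either multiplies the current position by $s_a$ or keeps it, and it can keep it only if $s_a$ decreases its length. A non-empty product of distinct simple reflections is non-trivial, so all moves keep the position and $w=w_0$. Thus $n_0B$ is opposite to every $T$-invariant flag, which is the first claim.

By the graded Nakayama lemma, it remains to show that at $\theta=\hbar=0$ the only complex point can be $y_a=u^{M_a}$. Let $u_0\ne0$ and $\beta=\sum_b(\ord_{u_0}y_b)\alpha_b$. The order of the rational function in \eqref{eq:zero} at $u_0$ is $(\beta,\gamma)$. Taking $\gamma=w_0\omega_a$ gives $\beta_{a^*}\le0$ for all $a$, so $\beta=0$.
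\end{proof}

\subsection{Base points and frames}

We return to $\hbar=1$. Call the chain \emph{non-resonant} if there is no tuple $p\ne1$ such that all $J[p]_a$ are polynomials.

Simple modules of the Yangian and of the quantum loop algebra have the same $q$-characters under $u\mapsto q^u$ \cite{GTL}, so we may quote results about the latter. Let $\tilde c_{ab}(k)$ be the coefficients of the inverse quantum Cartan matrix. Let $p^{a,w}$ be the tuple which has the root $(b,w+k-1)$ with multiplicity $\tilde c_{ab}(k)\ge0$ for $1\le k\le h-1$. We need the following facts \cite{Fuj}.
\begin{itemize}
\item The root $(a,w)$ of $p^{a,w}$ is simple, and all other roots lie strictly to its right.
\item $\partial p^{a,w}$ is the tuple with the two roots $(a,w-1)$ and $(a^*,w+h-1)$.
\item If $(b,\theta')$ is a root of $p^{a,\theta+2}$, then $W_a(\theta)\otimes W_b(\theta')$ is reducible.
\end{itemize}

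\begin{lemma}\label{lem:nonres}
A chain is non-resonant if and only if $V$ is irreducible. This holds if no $\theta_k-\theta_\ell$ lies in $\{2,\dots,h\}$. For such a chain, the vectors $q_a$ of a complex Q-system vanish nowhere.
\end{lemma}

\begin{proof}
Suppose that $p\ne1$ and $J[p]$ is polynomial. Let $(a,w)$ be a root of $p$ with minimal real part. Then $(\partial p)_a$ vanishes at $w-1$, so $W_a(w-1)$ is a factor of $V$. The operation $\partial$ is symmetric for the pairing $\langle f,f'\rangle=\sum_{b,x}\ord_xf_b\,\ord_xf'_b$. Hence
\[
\langle J,p^{a,w+1}\rangle\ge\langle\partial p,p^{a,w+1}\rangle=\langle p,\partial p^{a,w+1}\rangle>0.
\]
So some node $(b,\theta')$ is a root of $p^{a,w+1}$. Then $\theta'-(w-1)\in\{2,\dots,h\}$ and $V$ is reducible. Conversely, the $q$-character of a non-resonant chain has a single dominant monomial, so $V$ is irreducible.

For the last claim, write $q_a=p_a\bar q_a$ with $\bar q_a$ nowhere zero. The $\bar q_a$ satisfy (Q) with $J[p]$ in place of $J$. Since $\bigotimes\bar q_b$ vanishes nowhere, $J[p]$ is polynomial, and $p=1$.
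\end{proof}

\begin{lemma}\label{lem:frame}
Let $(y,\kappa)$ be pole-free over $A$. Suppose that the vectors in a window are non-zero at $z=0$ modulo the maximal ideal. Then, before and after each step, the current vectors are $gv_b$, $b\in I$, for a \emph{frame} $g\in G(A[[z]])$. The step $(a,w)$ multiplies $g$ on the right by an element of the $a$-th root subgroup $SL_2(A[[z]])$ with lower-left entry $(\kappa_aJ_a)(w+z)$.
\end{lemma}

\begin{proof}
At the left end $n=1$ and the $y_b$ are units, so we take $g\in T(A[[z]])$. Suppose that $g$ has been constructed. Then $n^{-1}g\in B(A((z)))$, and this group preserves the span of $v_a$ and $f_av_a$. By (Q), the new vector is
\begin{equation}\label{eq:step}
Q_a^+=g(\phi\,v_a+\kappa_aJ_a\,f_av_a)=\phi\,Q_a^-+\kappa_aJ_a\,gf_av_a
\end{equation}
with $\phi\in A((z))$. By the assumptions, $(\phi,\kappa_aJ_a)$ is a unimodular column over $A[[z]]$. Complete it to a matrix of determinant one.
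\end{proof}

The authors of \cite{ESV} expected the Q-functions on the Weyl orbit to suffice for completeness. Together with Theorem~\ref{thm:main}(i), the following confirms this for irreducible chains.

\begin{corollary}
For irreducible $V$ and regular $H$, the scheme $X$ is unchanged if only the extremal components are required to be polynomials.
\end{corollary}

\begin{proof}
It suffices to compare points over Artin local algebras $A$. Every function on $U_-$ is a Laurent polynomial in extremal minors \cite{BZ}. These have invertible leading coefficients by Lemma~\ref{lem:finite}, so $\tilde n$ is rational. A non-zero vector in the cone $\CC\,Gv_a$ has a non-zero extremal component. So modulo the maximal ideal the $q_a$ have no poles, and by Lemma~\ref{lem:nonres} they have no zeros. Now repeat the induction of Lemma~\ref{lem:frame}. Some extremal component of $Q_a^-$ is a unit, so \eqref{eq:step} shows that $\phi$ and $Q_a^+$ have no pole.
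\end{proof}

\section{Bethe variety}\label{sec:B}

\subsection{Main features}

Let $E_M\to Y_M$ be the vector bundle of rank $|M|$ with fibre $\bigoplus_a\CC[u]/(y_a)$. We use two fibre coordinates, $\Phi$ and $r$, related by $\Phi=1+2\hbar r$. The Bethe equations define a rational section of $E_M$ by its values at the roots:
\begin{equation}\label{eq:Bethe}
\Phi_a(w)=\frac{J_a(w-\hbar)}{J_a(w+\hbar)}\prod_{(b,w')\ne(a,w)}\frac{w-w'+\hbar C_{ab}}{w-w'-\hbar C_{ab}}.
\end{equation}
The \emph{Bethe variety} $\Lambda_J(M)\subset E_M$ is the closure of its graph. It is irreducible of dimension $|M|$. Unless stated otherwise, $\hbar=1$. We write $\sigma_t$ for the constant section $\Phi_a=t_a$.

At $\hbar=0$ and for any complex weight $\nu$, let $\Gamma_\nu(M)$ be the closure of the graph of
\begin{equation}\label{eq:Gaudin}
r_a(w)=-\frac{(\nu,\alpha_a)}w+\sum_{(b,w')\ne(a,w)}\frac{C_{ab}}{w-w'}.
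\end{equation}
For $\nu=\lambda$ this section is the value of \eqref{eq:Bethe} at $\theta=\hbar=0$. The next three properties also hold for closures taken in families of parameters.

\paragraph{(B1) Splitting.} Suppose that $y=y'y''$, and that no root of $y'$ differs from a root of $y''$ by $0$, $\pm\hbar$ or $\pm2\hbar$. Locally $E_M\cong E_{M'}\times E_{M''}$ by the Chinese remainder theorem. On the first factor, the section \eqref{eq:Bethe} is that of $y'$ multiplied by the unit $\prod_by''_b(u+\hbar C_{ab})/y''_b(u-\hbar C_{ab})$, and symmetrically on the second. If the roots of $y''$ avoid the points $\theta_\ell\pm\hbar$, its source factor is a unit too. Multiplication by a unit $1+2\hbar r'$ acts as $r\mapsto r+r'+2\hbar rr'$, so it remains an automorphism at $\hbar=0$.

\paragraph{(B2) Momentum.} Without sources, the factors of \eqref{eq:Bethe} cancel in pairs. Hence $\prod\Phi_a(w)=1$, and at $\hbar=0$ we have $\sum r_a(w)=0$, both over all roots with multiplicity. These are the determinant and the trace of a multiplication operator, so the identities hold on the closure.

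\paragraph{(B3) Residues.} Let $(y,r)$ lie on the closure, with $J$ polynomial. Then for polynomials $\kappa$,
\begin{equation}\label{eq:res}
\frac{\kappa^+-\kappa^-}{2\hbar}\equiv r_a\kappa^-\pmod{y_a}
\quad\Longrightarrow\quad
\Res_{u=\infty}\kappa\,J[y]_a\,du=0.
\end{equation}
For general $y$, the residues at $w+\hbar$ and $w-\hbar$ cancel by \eqref{eq:Bethe}. At any point, the difference of the two sides of the congruence is a surjective linear map from polynomials of large bounded degree to $\CC[u]/(y_a)$. Indeed, for $\hbar\ne0$ we can prescribe the jets of $\kappa$ at the points $w+\hbar$ in order of increasing $\operatorname{Re}(w/\hbar)$, and for $\hbar=0$ we solve a differential equation on jets. The kernels thus form a vector bundle locally, and \eqref{eq:res} passes to the closure.

\paragraph{Conservation of number.} Intersection cycles of these varieties with sections specialise in families, and their degree is locally constant, provided that the roots stay bounded \cite[Chapter 10]{Ful}. Boundedness also makes each intersection finite, because $Y_M$ is affine.

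\begin{lemma}\label{lem:escape}
Consider a sequence of intersection points with convergent parameters. The roots stay bounded in each of the following cases:
\begin{enumerate}
\item[(i)] $\hbar=1$, the section is $\sigma_t$, and $|t_a|<1$ for all $a$ in the limit;
\item[(ii)] $\hbar\to0$ or $\hbar=0$, and the section is $r_a=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $y=y'y''$, where the roots of $y'$ are bounded and those of $y''$ tend to infinity. Let $\beta=\deg y''\neq0$. The units which (B1) attaches to the roots of $y''$ are $1+o(\hbar)$. By (B2), $t^\beta=1+o(1)$ in case (i) and $-|\beta|=o(1)$ in case (ii). Both are impossible.
\end{proof}

\subsection{Relation to the Q-system}

\begin{proposition}\label{prop:smooth}
For a non-resonant chain, $X=\sigma_t^{-1}\Lambda_J(M)$ as schemes, and $\Lambda_J(M)$ is smooth along $\sigma_t(X)$. In particular, if $X$ is finite, then $\dim\cA$ is the intersection number $\Lambda_J(M)\cdot\sigma_t$.
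\end{proposition}

\begin{proof}
We let the twist depend on $u$. Fix $y_0\in Y_M$ and put $\kappa_a=e^{u\alpha_a(H)}(1+k_a)$, where the $k_a$ are polynomials of degree less than a large number $D$. By Weierstrass division in the windows of $y_0$, the pole-free pairs $(y,k)$ form a closed analytic subspace $\cX$ of a neighbourhood of $(y_0,0)$. By Lemma~\ref{lem:local}, its fibre over $k=0$ is $X$. The map
\[
\varphi(y,k)=\bigl(y,\ \kappa_a^+/\kappa_a^-\bmod y_a\bigr)\in E_M
\]
is a submersion near $(y_0,0)$, and it restricts to $\sigma_t$ at $k=0$. We compare $\cX$ with $\varphi^{-1}\Lambda_J$.

\emph{Step 1: $\varphi^{-1}\Lambda_J\subset\cX$ as sets.} By density we may assume that the roots are distinct modulo $\ZZ$ and avoid the sets $\theta_\ell+\ZZ$. A sheet then contains at most one root $(a,w)$. The only singular parameters on it are $x_\pm=x_a(w\pm1+z)$. They have simple poles, and $x_-+x_+$ has no pole by \eqref{eq:Bethe}. For $b\sim a$, the parameter $x_b=x_b(w+z)$ vanishes at $z=0$. So
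\[
e^{x_-f_a}e^{x_bf_b}e^{-x_-f_a}=\exp\bigl(x_bf_b+x_-x_b[f_a,f_b]\bigr)
\]
has no pole. Between the two singular steps, $n$ is therefore a regular element times $e^{x_-f_a}$, and after them it is regular. The factor $e^{x_-f_a}$ fixes $v_b$ for $b\ne a$, and its pole on $v_a$ is cancelled by $y_a(w+z)$.

In view of Step 1, we may now assume that $y_0\in X$. By Lemma~\ref{lem:nonres}, its vectors vanish nowhere.

\emph{Step 2: $\cX$ is smooth at $(y_0,0)$.} Let $A'\to A$ be a surjection of Artin local algebras whose kernel $\mathfrak a$ is killed by the maximal ideal. Let $(y,k)$ be an $A$-point of the germ, with frames as in Lemma~\ref{lem:frame}. In each window, lift the first frame to $T(A'[[z]])$. Lift each $SL_2$ matrix so that its lower-left entry is $J_a$ times a lift of the germ of $\kappa_a$. This is possible because its first column is unimodular.

The lifted frames give vectors without poles. Each highest component is non-zero modulo the maximal ideal, so it is a unit times a Weierstrass polynomial. Let $y'_a$ be the product of these polynomials over all vertices of colour $a$. Then $y'$ lifts $y$. Rescale the vectors by units so that their highest components become $y'$. They satisfy (Q) with some germs $\kappa'$ lifting those of $\kappa$. By the computation in Lemma~\ref{lem:miura}, they are the vectors attached to $(y',\kappa')$.

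By interpolation, choose a lift $k'$ of $k$ such that $e^{u\alpha_a(H)}(1+k'_a)$ agrees with $\kappa'_a$ modulo $z^m\mathfrak a[[z]]$ at every step. This replacement changes the vectors by terms in $z^{m-m_0}\mathfrak a[[z]]$. Here $m_0$ depends only on $y_0$, because the maximal ideal kills $\mathfrak a$. So we can take $m=m_0$ and fix $D$ in advance. Then $(y',k')$ is a pole-free lift, which proves smoothness.

\emph{Step 3: $\cX\subset\varphi^{-1}\Lambda_J$ as sets.} Take a complex point $(y,k)$ of $\cX$ near $(y_0,0)$. Its vectors are holomorphic and nowhere zero on a small disc in $z$. Apply to all of them a constant $g\in G$ close to $1$. This preserves (Q). Denote the new highest components by $\hat y_a(w+z)$. For almost all $g$ the following hold.
\begin{itemize}
\item Their zeros are simple and avoid the values of $z$ at which a source in the window vanishes.
\item $\hat y_a(w+z)$ has no common zero with $\hat y_a(w\pm2+z)$ or with $\hat y_b(w\pm1+z)$, $b\sim a$.
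\end{itemize}
Indeed, for fixed $z$ each equation $\hat y=0$ defines a reduced irreducible divisor in $G$, a translate of a Schubert divisor. The first claim follows by Kleiman's transversality argument. In the second, the two divisors are distinct, so they meet in codimension two. For equal colours this uses (Q), by which the two vectors are independent wherever the source is non-zero.

The zeros form a tuple $y^g$ which tends to $y$ as $g\to1$. Take the highest components of (Q) at $w+1$ and at $w-1$, evaluate them at a zero of $\hat y_a$, and divide. This gives the Bethe equation with $\hat y$ in place of $y$ and twist $\kappa_a^+/\kappa_a^-$. Since $\hat y/y^g$ is a unit tending to $1$, the value of \eqref{eq:Bethe} at $y^g$ is $t^g\bmod y^g$ for holomorphic functions $t^g_a\to\kappa_a^+/\kappa_a^-$. Hence $\varphi(y,k)\in\Lambda_J$.

Both $\cX$ and $\varphi^{-1}\Lambda_J$ are reduced, so they coincide. Thus $\Lambda_J$ is smooth at $\sigma_t(y_0)$, and setting $k=0$ gives the equality of schemes. For smooth subvarieties of complementary dimension, the length of an isolated intersection is its intersection multiplicity.
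\end{proof}

\subsection{Degenerations}

\begin{lemma}\label{lem:free}
As a set, the limit of the source-free Bethe variety as $\hbar\to0$ is $\Gamma_0(M)$.
\end{lemma}

\begin{proof}
The limit has pure dimension $|M|$, so we must show that its part with colliding roots has smaller dimension. By (B1) it is enough to consider $y_a=(u-w)^{\beta_a}$ and to show that this part has dimension less than $|\beta|$ when $|\beta|>1$. By (B2) it lies in the set $\sum\beta_ar_a(w)=0$, which is irreducible of dimension $|\beta|$. Suppose that it is the whole set.

Since $(\beta,\beta)>0$, there is $a$ with $k=(\beta,\alpha_a)\ge1$, and then $J[y]_a=(u-w)^{-k}$. Take $\kappa=1+(u-w)^{k-1}$ and $r_a=\kappa'/\kappa$. If $k\ne2$, then $r_a(w)=0$ and we put the other $r_b$ equal to zero. If $k=2$ and $|\beta|>1$, then $\beta$ contains another colour $b$, and we choose $r_b$ so that the linear condition holds. In both cases the residue in \eqref{eq:res} is non-zero, a contradiction.
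\end{proof}

We need four degenerations. Each gives cycles $Z(M)$. Each comes with a set $\Sigma\subset\CC$ and, for every tuple $p$ with roots in $\Sigma$, with new varieties $\Lambda^p$.
\begin{enumerate}
\item[(a)] Fix $i\in I$ and intersect $\Lambda_J(M)$ with the subbundle $\{\Phi_b=0\text{ for }b\ne i\}$. Here $\Sigma=\bigcup_\ell(\theta_\ell+\ZZ)$, and $\Lambda^p$ is the $\fsl_2$ Bethe variety of colour $i$ with source $J[p]_i$.
\item[(b)] For $\g=\fsl_2$, replace $\theta_\ell$ by $\theta_\ell+\ell\eps$ and take the limit cycle as $\eps\to0$. The set $\Sigma$ is as in (a), and $\Lambda^p=\Lambda_{J[p]}$.
\item[(c)] Replace $\theta_\ell$ by $\hbar\theta_\ell$ and take the limit cycle as $\hbar\to0$, in the coordinate $r$. Here $\Sigma=\{0\}$, $p_a=u^{\beta_a}$ and $\Lambda^p=\Gamma_{\lambda-\beta}$.
\item[(d)] Take the limit cycle of $\Gamma_{\nu+\eps\nu'}(M)$ as $\eps\to0$. Here $\Sigma$ and $p$ are as in (c), and $\Lambda^p=\Gamma_{\nu-\beta}$.
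\end{enumerate}
In case (a), ``the bundle'' below means the subbundle. Let $Z_p(M)$ be the set of points $(py'',r)$ of the bundle with $(y'',r\bmod y'')\in\Lambda^p(M-\deg p)$. It is the preimage of $\Lambda^p$ under a surjection of vector bundles. So it is closed and irreducible, and its dimension is the rank of the bundle. Its intersection cycle with a constant section is that of $\Lambda^p$, with every tuple multiplied by $p$. Note that $Z_p(\deg p)$ is the whole fibre over $p$.

\begin{lemma}\label{lem:deg}
The intersection in (a) is proper. In all four cases,
\[
Z(M)=\sum_pm_p\,Z_p(M),
\]
where the integers $m_p\ge0$ do not depend on $M$, and $m_1=1$. If $m_p\ne0$, then the new source is a polynomial in (a) and (b), and $\lambda-\beta$ is dominant in (c).
\end{lemma}

\begin{proof}
Every component of the intersection, or of the limit, has dimension at least the rank of the bundle. At any of its points write $y=py''$, where $p$ has all its roots in $\Sigma$ and $y''$ has none there. By (B1), the part belonging to $y''$ lies, up to a unit, on the source-free variety. In (c) this uses Lemma~\ref{lem:free}. In (a), (B2) forces all roots of $y''$ to have colour $i$. The unit is exactly the source term of $\Lambda^p$, so the point lies in $Z_p(M)$. There are only countably many $p$. Hence every component is contained in some $Z_p(M)$, and is equal to it by dimension.

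Near a general point of $Z_p(M)$, the tuple $y''$ is in general position, so its part of the variety is a graph. By (B1), $Z(M)$ is there the product of $Z(\deg p)$ with a manifold, and $Z_p(M)$ is the product of the fibre over $p$ with the same manifold. So the multiplicity of $Z_p(M)$ in $Z(M)$ is the multiplicity $m_p$ of this fibre in $Z(\deg p)$.

Let $m_p\ne0$ in one of the cases (a)--(c), and take $a=i$ in case (a). Every $r_a$ occurs over $p$. So \eqref{eq:res} applies to every $\kappa$ such that $\kappa^-$ is coprime to $p_a$, and the residue vanishes for all $\kappa$ by linearity. Hence $J[p]_a$ is a polynomial. In (c) it equals $u^{(\lambda-\beta,\alpha_a)}$.
\end{proof}

\section{Counting the solutions}\label{sec:count}

\subsection{Regular twist}

\paragraph{$q$-characters.} Introduce symbols $[y]$ with $[y][y']=[yy']$, and allow sums with finitely many terms in each degree. In the notation of \cite{FM}, $[y]$ is the product of $A^{-1}_{a,q^w}$ over the roots $(a,w)$ of $y$. Let $[i,w]$ denote the symbol of the tuple with the single root $(i,w)$. If $J[y]_i$ is a polynomial with zeros $\vartheta_1,\dots,\vartheta_k$, put
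\[
F_i(y)=[y]\prod_{j=1}^k\bigl(1+[i,\vartheta_j+1]\bigr).
\]
Let $\cK_i$ be the group of sums of these elements with integer coefficients.

Let $\chi(V)$ be the $q$-character of $V$ divided by its highest monomial. By \cite[Theorems 4.1, 5.1 and Proposition 5.2]{FM}, it lies in every $\cK_i$. Its constant term is $1$, and its coefficients of degree $M$ add up to $\dim V_{\lambda-M}$.

By Lemma~\ref{lem:escape}, $\Lambda_J(M)$ meets the section $\sigma_0$ in finitely many points. Let $\chi_J$ be the sum of their symbols, with intersection multiplicities, over all $M$.

\begin{proposition}\label{prop:qchar}
For every chain, $\chi_J$ lies in all $\cK_i$. For a non-resonant chain, $\chi_J=\chi(V)$.
\end{proposition}

\begin{proof}
First let $\g=\fsl_2$. At $\Phi=0$, the congruence in \eqref{eq:res} holds for all multiples $\kappa$ of $y^-$, so $y^+$ divides $J$. Suppose that the $\theta_\ell$ are distinct modulo $\ZZ$. Then the roots of $y$ form a subset of $\{\theta_\ell+1\}$. At each such tuple the section \eqref{eq:Bethe} is regular and has a transversal zero. So $\chi_J=F_i(1)$ in this case. For arbitrary $\theta_\ell$, degeneration (b) and conservation of number give
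\[
F_i(1)=\chi_J+\sum_{p\ne1}m_p\,[p]\,\chi_{J[p]}.
\]
Each $J[p]$ which occurs is a polynomial of smaller degree than $J$. By induction, $\chi_J\in\cK_i$.

For general $\g$, intersect first with the subbundle in (a) and then with its zero section. By associativity of the intersection product,
\[
\chi_J=\sum_pm_p\,[p]\,\chi^{\fsl_2}_{J[p]_i}\in\cK_i.
\]

Now let the chain be non-resonant and suppose that $\chi_J\ne\chi(V)$. Take a term $[y]$ of minimal total degree in the difference. The difference lies in $\cK_i$, so $F_i(y)$ must occur in its expansion, and $J[y]_i$ is a polynomial. This holds for all $i$, so $y=1$. But both constant terms are $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:qchar}, the number $\Lambda_J(M)\cdot\sigma_t$ equals $\dim V_\mu$ at $t=0$. By Lemma~\ref{lem:escape}, it is constant on the polydisc $|t_a|<1$. On the set of regular twists, it equals $\dim\cA$ by Proposition~\ref{prop:smooth}, and it is locally constant by Lemma~\ref{lem:finite}. That set is connected and meets the polydisc.
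\end{proof}

\subsection{Zero twist}

As $t\to1$, some roots escape to infinity. We show that their contribution is the character of a $\g$-multiplet. Let $\sigma$ be the section $r_a=-1$. For any weight $\nu$, put
\[
K_\nu=\sum_M\bigl(\Gamma_\nu(M)\cdot\sigma\bigr)\,e^{\nu-M}.
\]

\paragraph{Separation of scales.} For $\hbar\ne0$, the variety in degeneration (c) is a rescaling of $\Lambda_J(M)$. Under this rescaling $\sigma$ becomes the twist $t_a=1-2\hbar$, which is regular for small $\hbar\neq0$. Theorem~\ref{thm:main}(i) and Lemmas~\ref{lem:escape} and~\ref{lem:deg} give
\begin{equation}\label{eq:sep}
\ch V=\sum_{\nu\text{ dominant}}N_\nu K_\nu,\qquad N_\lambda=1,
\end{equation}
where $N_{\lambda-\beta}$ is the multiplicity $m_p$ for $p_a=u^{\beta_a}$. Every dominant $\lambda$ is the highest weight of a homogeneous chain, and the $K_\nu$ do not depend on the chain. By induction on the dominance order, the $K_\nu$ with dominant $\nu$ form a basis of $\CC[T]^{\cW}$. The empty chain gives $K_0=1$.

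\paragraph{Casimir relation.} Multiplying \eqref{eq:Gaudin} by $w$ and summing over the roots gives
\begin{equation}\label{eq:cas}
2\sum_{(a,w)}w\,r_a(w)=|\nu-M+\rho|^2-|\nu+\rho|^2.
\end{equation}
The left side is a trace, so this holds on $\Gamma_\nu(M)$ and on the limit (d).

\begin{lemma}\label{lem:weyl}
For dominant $\nu$, $\ K_\nu=\ch L(\nu)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:escape}, the number $\Gamma_\nu(M)\cdot\sigma$ takes a constant value $k_M$ on a dense Zariski-open set of complex weights. Put $K=\sum k_Me^{-M}$. From \eqref{eq:Gaudin}, $k_0=k_{\alpha_a}=1$. For integral $\nu$, degeneration (d) with very general $\nu'$ gives
\[
e^\nu K=\sum_\beta m_\beta(\nu)K_{\nu-\beta},\qquad m_0(\nu)=1.
\]
The left side of \eqref{eq:cas} vanishes when all roots are zero. So only terms with $|\nu-\beta+\rho|=|\nu+\rho|$ occur. Inverting this unitriangular system and putting $\delta=e^\rho/K$, we obtain
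\begin{equation}\label{eq:sphere}
\delta K_\nu=e^{\nu+\rho}+\sum_{\gamma<\nu+\rho,\ |\gamma|=|\nu+\rho|}c_\gamma e^\gamma.
\end{equation}
The sum is finite. Since $K_0=1$, the series $\delta$ is itself a function on $T$.

Let $\Delta e^\gamma=|\gamma|^2e^\gamma$ be the Laplacian. By \eqref{eq:sphere}, $\delta$ and $\delta K_\nu$ are its eigenfunctions. Hence, for dominant $\nu$,
\[
2\,(\nabla\delta,\nabla K_\nu)/\delta=\bigl(|\nu+\rho|^2-|\rho|^2\bigr)K_\nu-\Delta K_\nu
\]
is $\cW$-invariant. The gradients of invariants span the tangent space at a general point of $T$. So the vector field $\nabla\delta/\delta$ is $\cW$-invariant, and $\cW$ acts on $\delta$ by a character. The coefficient of $e^{\rho-\alpha_a}$ in $\delta$ is $-1$, so this is the sign character.

Thus \eqref{eq:sphere} is anti-invariant for dominant $\nu$. Its only dominant exponent is $\nu+\rho$, because a smaller dominant weight is shorter. Therefore $\delta K_\nu=\sum_w(-1)^{\ell(w)}e^{w(\nu+\rho)}$. The case $\nu=0$ identifies $\delta$, and the Weyl formula gives the claim.
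\end{proof}

A closely related count, for opers with an irregular singularity, is due to Feigin, Frenkel and Rybnikov \cite{FFR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:sep} and Lemma~\ref{lem:weyl}, $N_\mu$ is the multiplicity of $L(\mu)$ in $V$. Intersect the family (c) with the section $r=0$, which is $\sigma_1$ for $\hbar\ne0$. The components of $Z(M)$ are labelled by dominant $\nu\ge\mu$. For $\nu>\mu$ we have $|\nu+\rho|>|\mu+\rho|$, so by \eqref{eq:cas} the component misses the section. The remaining one is the fibre over $y_a=u^{M_a}$. It has multiplicity $N_\mu$ and meets the section transversally in one point.

The set of intersection points $(\hbar,y)$ is invariant under rescaling $\hbar$ and the roots. At $\hbar=0$ it contains at most the vertex of this cone, so it is finite over the $\hbar$-line. Conservation of number gives $\Lambda_J(M)\cdot\sigma_1=N_\mu$, and Proposition~\ref{prop:smooth} finishes the proof.
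\end{proof}

\section{Reducible chains}\label{sec:red}

In this section $H$ is regular. By Lemma~\ref{lem:finite}, the algebras $\cA$ are the fibres of a finite module over $\CC[\theta_1,\dots,\theta_L]$. Its generic rank is $\dim V_\mu$ by Theorem~\ref{thm:main}(i). Upper semicontinuity gives the inequalities of Theorem~\ref{thm:red}.

\subsection{$A_r$ series}

We use a result of Brundan \cite{Br}, see also \cite{BO}, in the following form. Let $0\le l_1\le\dots\le l_n$, and let $P_1,\dots,P_n$ be monic polynomials with indeterminate coefficients, of degrees $d_i$ with $\sum d_i=\sum l_i$. Impose that for each $a$ every product of $a$ distinct $P_i$ is divisible by $u^{l_1+\dots+l_a}$. Then the dimension of the resulting algebra is the number of fillings of the Young diagram with rows $l_n,\dots,l_1$ which have $d_i$ entries $i$ and strictly increasing columns.

\begin{proof}[Proof of Theorem~\ref{thm:red}(i)]
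By Lemma~\ref{lem:finite} and the graded Nakayama lemma, $\dim\cA$ is at most the dimension of the fibre at $\theta=\hbar=0$. Put $n=r+1$, $l_i=\sum_{b<i}\deg J_b$ and $P_i=u^{l_i}y_i/y_{i-1}$, with $y_0=y_n=1$. Then $J[y]_b=P_{b+1}/P_b$. By \eqref{eq:zero}, the components of the $a$-th vector are non-zero multiples of
\[
u^{-l_1-\dots-l_a}P_{i_1}\cdots P_{i_a},\qquad i_1<\dots<i_a.
\]
In this fibre the $P_i$ are therefore monic polynomials, their coefficients generate the algebra, and they satisfy the relations above.

The diagram has $\deg J_b$ columns of height $n-b$. Replacing the entries of each column by the complementary set matches the fillings with the standard basis of the weight-$\mu$ subspace of $V=\bigotimes_\ell\bigwedge^{a_\ell}\CC^n$. Hence $\dim\cA\le\dim V_\mu$.
\end{proof}

\subsection{$D_r$ series and exceptional algebras}

For these algebras the adjoint representation is fundamental, $\g=L(\omega_c)$. Choose the bipartition so that $c$ is even. Let $\tilde\alpha$ be the highest root and $v_c$ its root vector, and normalise $(v_c,f_{\tilde\alpha})=1$.

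\paragraph{Contact relation.} For all $\xi\in\g$ we have $[v_c,[\xi,v_c]]=2(\xi,v_c)v_c$. Since $Q_c=y_c\Ad(n)v_c$, it follows that
\begin{equation}\label{eq:contact}
[Q_c,Q_c']=\Theta\,Q_c,\qquad\Theta=2\,(n'n^{-1},Q_c).
\end{equation}
Here and below the prime is $d/du$. The function $\Theta$ is the contact form of the adjoint variety evaluated on the curve $Q_c$. Multiplying $n$ on the left by a function without a pole does not change the polar part of $\Theta$.

The highest component of $[Q_c,Q_c']$ is $e^{u\tilde\alpha(H)}$ times a polynomial. Let $\mathcal R$ be the remainder of this polynomial modulo $y_c$. Its coefficients are functions on the whole family $X$. Over an Artin algebra, $\mathcal R=0$ if and only if $\Theta$ has no poles.

For a non-resonant chain, Lemma~\ref{lem:frame} gives locally $Q_c=\Ad(g)v_c$ with $g\in G(A[[z]])$. Then $\Theta=2(g'g^{-1},Q_c)$ has no poles. Thus $\mathcal R$ vanishes in all non-resonant fibres, and its coefficients are torsion elements over $\CC[\theta]$.

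\begin{proof}[Proof of Theorem~\ref{thm:red}(ii)]
It is enough to find a chain for which $\mathcal R\ne0$ in $\cA(V,H,0)$. Indeed, the quotient by the coefficients of $\mathcal R$ has the same generic rank, so its fibre still has dimension at least $\dim V_0$. By semicontinuity in the twist, it is enough to do this for a Zariski-dense set of $\zeta$, with a chain that does not depend on $\zeta$. We construct a point over $A=\CC[\eps]/(\eps^2)$.

\emph{Step 1: perturbing the empty chain.} Let $p$ be a tuple such that $J=\partial p$ is polynomial, so that $\mu=0$ for $M=\deg p$. Put
\[
y_b=p_b(1+\eps\eta_b),\qquad\eta_b=\sum_{j\equiv\pi_b\ (2)}\frac{\eta_{b,j}}{u-j},
\]
where the sum is finite and $p_b$ vanishes at its poles. Then
\[
x_a=\kappa_a(1+\eps\delta_a),\qquad\delta_a=\sum_{b\sim a}\eta_b-\eta_a^--\eta_a^+.
\]
This does not depend on $p$, and it has poles only at steps of the sheet through $0$.

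The unperturbed solution is $n^0=e^{-uH}n_0e^{uH}$. Along this sheet write $n=(1+\eps\xi)n^0$, starting from $\xi=0$ on the left. The step $(a,j)$ adds $(\delta_a\psi_a)(j+z)$ to $\xi$, where
\[
\psi_a(u)=\kappa_a(u)\Ad\bigl(n^0(u-1+\pi_a)\bigr)f_a=\sum_{\alpha>0}\psi_{a,\alpha}\,e^{u\alpha(H)}f_\alpha
\]
with constant $\psi_{a,\alpha}$. So $\xi$ has at most simple poles. Put $C(s)=C+(s+s^{-1}-2)\,\mathrm{Id}$. The total change in the $\alpha$-component of $\Res_{z=0}\xi$ is
\begin{equation}\label{eq:change}
-\sum_{a,b}\psi_{a,\alpha}\,C_{ab}(\zeta^\alpha)\sum_j\eta_{b,j}\,(\zeta^\alpha)^j.
\end{equation}

\emph{Step 2: choosing $\eta$.} The steps at $h$ consecutive values of $j$ form a reduced word for $w_0$. For such a word, the map $(x_k)\mapsto\prod e^{x_kf_{i_k}}$ is an open embedding of a torus into $U_-$ \cite{BZ}. Its partial derivatives show that the values of the $\psi_a$ span the Lie algebra of $U_-$. In particular, $\psi_{a,\tilde\alpha}\ne0$ for some $a$.

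Assume that $\det C(\zeta^{\tilde\alpha})\ne0$, and that $t^\alpha\ne t^{\tilde\alpha}$ for all positive roots $\alpha\ne\tilde\alpha$. By Lagrange interpolation, we can then make \eqref{eq:change} vanish for $\alpha\ne\tilde\alpha$ and take any value for $\tilde\alpha$. This can be done with $j$ restricted to any interval of sufficient length, and the length does not depend on $\zeta$. Take $\eta$ to be the sum of two such pieces. The first is supported in $j\le-3$ and changes the residue by $f_{\tilde\alpha}$. The second is supported in $j\ge3$ and changes it by $-f_{\tilde\alpha}$. Then $\xi$ and $\eta$ have no poles outside a fixed finite window, and $\Res\xi=f_{\tilde\alpha}$ at the vertex $(c,0)$.

\emph{Step 3: choosing $p$.} Take one factor for each vertex $(b,j)$ of this window. For $j\ge0$ take $p^{b,j}$. For $j<0$ take the mirror image of $p^{b,j}$ about $j$, whose other roots lie strictly to the left of $j$. Let $p$ be the product. Then $J=\partial p$ is polynomial and defines a chain with fundamental nodes. The tuple $p$ vanishes at every vertex of the window, and its root $(c,0)$ is simple.

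The vectors $p_b\bigl(1+\eps(\eta_b+\xi)\bigr)n^0v_b$ have no poles, so $y\in X(A)$ by Lemma~\ref{lem:local}. At the vertex $(c,0)$, the only singular term in \eqref{eq:contact} is
\[
2\eps\,p_c(z)\bigl(\xi',\Ad(n^0)v_c\bigr)=-\frac{2\eps\,p_c'(0)}z+O(1),
\]
where we used $(f_{\tilde\alpha},\Ad(n^0)v_c)=1$. Since $p_c'(0)\ne0$, the function $\Theta$ has a pole, and $\mathcal R\ne0$.
\end{proof}

\section{Conclusions and outlook}

For an irreducible rational chain of simply-laced type, the extended Q-system has the expected number of solutions at every regular twist and at zero twist. Although it is overdetermined, it is locally a complete intersection, and it selects precisely the solutions which lie on the closure of the graph of the Bethe equations.

For reducible chains the Q-vectors can have base points. At regular twist these do not affect the count in type $A$. In types $D$ and $E$ they can carry too large a multiplicity, and no universal polynomial relation between shifted Q-functions can correct this. A corrected system must also require $\Theta$ in \eqref{eq:contact} to have no poles. We do not know whether this condition is sufficient.

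We have not treated the isomorphism with the Bethe algebra, non-zero twists that are not regular, reducible chains at zero twist, or trigonometric and elliptic chains. For the first of these, Theorem~\ref{thm:main} reduces the problem to showing that the Bethe algebra is a quotient of $\cA$ and has a cyclic vector.

\end{document}
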